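\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algpseudocode}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{The memory cost of online network change point detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent Bernoulli networks on $n$ nodes are monitored for a change in their graphon matrix, by a procedure that carries $S$ bits from one observation to the next. We determine how the minimax detection delay depends on $S$. Up to logarithmic factors, and under an explicit upper bound on the jump size,
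\[
\mbox{minimax delay}\asymp\frac{1}{\kappa_0^2n\rho}\times
\begin{cases}
\max\{1,\,n/\sqrt S\}, & \mbox{pre-change graphon unknown},\\
\min\big\{r,\,\max\{1,\,n/\sqrt S\}\big\}, & \mbox{pre-change graphon known, } S\gtrsim n.
\end{cases}
\]
Here $\kappa_0$ is the normalised jump size, $\rho$ bounds the edge probabilities and $r\ge2$ bounds the rank of the change. The lower bounds hold for all procedures, with unlimited running time, and rest on no complexity conjecture. The upper bounds are attained by a sketching procedure and by a power iteration.

When the pre-change graphon is unknown, low rank therefore brings no gain at any memory size. Nearly $n^2$ bits are needed to reach the optimal delay, even for a change of rank two. When the pre-change graphon is known, the factor $r$ paid by existing spectral methods is optimal throughout the range $n\lesssim S\lesssim n^2/r^2$.
\end{abstract}

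\section{Introduction}

Independent adjacency matrices $A(1),A(2),\ldots$ on $n$ nodes arrive one at a time. Their mean is $\Theta_1$ up to an unknown time $\Delta$ and $\Theta_2$ afterwards. An alarm should be raised soon after $\Delta$, and not before. We ask what computational resources this takes.

\cite{yu2021} studied this problem for changes of rank $r$. Up to logarithmic factors, their polynomial-time procedure has delay $r/(\kappa_0^2n\rho)$, and for block models an NP-hard procedure does better. They read the difference as a tradeoff between computation and statistical accuracy. They also left open how far the cost of network monitoring can be reduced.

For an online procedure, the resource that runs out first is often memory. A network of $10^6$ hosts has about $5\times10^{11}$ pairs, and a monitor can hardly keep a counter for each. A change of rank $r$ has only about $nr$ parameters, so one may hope that a summary of that size is enough. We show that it is not. For small changes, any summary of size proportional to $n$ multiplies the delay by a factor of order $\sqrt n$, up to logarithmic factors, however small the rank.

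Storage has been a concern in change point analysis since the recursion of \cite{page}. \cite{chen} and \cite{moen} control its growth with time, and \cite{cao} reduce the dimension by linear sketches. For networks, \cite{wang} treat the offline problem and \cite{xu} allow missing values and temporal dependence. We know of no earlier lower bound relating the delay of a network monitor to its memory. Related lower bounds in other models are discussed in Section~\ref{sec-comp}.

\subsection{List of contributions}

\begin{itemize}
\item We prove that when $\Theta_1$ is unknown, a budget of $S$ bits multiplies the minimax delay by $\max\{1,n/\sqrt S\}$, for every rank. The lower bound needs the memory constraint at the single time $\Delta$.
\item We prove that when $\Theta_1$ is known and $S\gtrsim n$, the factor is $\min\{r,\max\{1,n/\sqrt S\}\}$. In particular, raising the memory from $n$ to $n^2/r^2$ does not shorten the delay.
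\item We give procedures that attain both rates. With enough memory, the first has a delay free of $r$ and a cost per observation linear in the size of the adjacency matrix. So running time is not the obstacle, and the tradeoff is with memory.
\end{itemize}
All three statements are up to logarithmic factors. The precise conditions are in Theorem~\ref{thm-main}.

We write $\|\cdot\|$ for the Euclidean norm of a vector or tensor and $(\cdot,\cdot)$ for the inner product. For matrices, $\|\cdot\|_\F$, $\|\cdot\|_\op$ and $\|\cdot\|_\infty$ are the Frobenius, operator and entrywise maximum norms. For functions, $\|\cdot\|_\infty$ is the supremum norm. The dilation of a square matrix is $M^\sharp=\left(\begin{smallmatrix}0&M\\M^\top&0\end{smallmatrix}\right)$. The letters $c$ and $C$ denote positive absolute constants that may change between occurrences.

\section{Methods}

We first specify the data and the procedures under consideration.

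\begin{definition}[Bernoulli networks]
For $\rho\in(0,1]$, let $\mathcal G_\rho$ be the set of symmetric $n\times n$ matrices with zero diagonal and entries in $[0,\rho]$. A network with graphon $\Theta\in\mathcal G_\rho$ is a symmetric matrix $A$ with zero diagonal whose entries $A_{ij}\sim\mathrm{Bernoulli}(\Theta_{ij})$, $i<j$, are independent.
\end{definition}

\begin{definition}[$S$-bit detectors]
An $S$-bit detector has states $M_0=0$ and
\[
M_t=U_t(M_{t-1},A(t),\omega)\in\{0,1\}^S,\qquad t\ge1,
\]
where the maps $U_t$ are measurable and $\omega$ is a random seed independent of the data. The alarm time $\widehat t$ is the first time the leading bit of $M_t$ equals one, after which the state is frozen. The detector has a \emph{known baseline} if the maps $U_t$ may depend on the graphon of $A(1)$.
\end{definition}

Only the information carried between observations is charged. The clock, the seed and the computation within a step are free, which makes the lower bounds stronger.

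Fix a horizon $H$ and a level $\alpha\in(0,1/4]$, and put
\[
L=\log(nH/\alpha),\qquad R=\lceil12\log(2/\alpha)\rceil.
\]
Both of our procedures run on the scales $h\in\{1,2,4,\ldots\}$ with $h\le H$. The blocks of scale $h$ are the time intervals $((i-1)h,ih]$, $i\ge1$. Below, $C_1$ is a sufficiently large absolute constant.

For the first procedure, split the $\binom n2$ node pairs into $q\le\binom n2$ buckets whose sizes differ by at most one. A \emph{sketch} $\Phi$ attaches four-wise independent uniform signs $\varepsilon_e$ to the pairs. It maps $A$ to the vector $\Phi A\in\R^q$ whose $j$th entry is the sum of $\varepsilon_eA_e$ over bucket $j$. Let
\[
v_h=2h\rho n^2/q,\qquad \tau_h=C_1\big(v_h\sqrt{qL}+v_hL^{3/2}+L^{5/2}\big).
\]

\begin{algorithm}[ht]
\caption{Sketched block comparison (baseline unknown)}\label{alg-sketch}
\begin{algorithmic}
\State Draw $R$ independent sketches.
\For{$t=1,\ldots,H$, each scale $h$ dividing $t$ in increasing order, and each sketch $\Phi$}
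\State Compute $\sum_{t-h<s\le t}\Phi A(s)$; for $h\ge2$, add the last two vectors of scale $h/2$.
\State Keep only the five latest vectors $Y_1,\ldots,Y_5$ of scale $h$, oldest first.
\State If $t\ge5h$ and $(Y_4-Y_1,\,Y_5-Y_2)>\tau_h$, stop and output $t$.
\EndFor
\end{algorithmic}
\end{algorithm}

The block $Y_3$ is left out because it may contain the change. The sketch is that of \cite{ams}, with buckets. Inner products of independent differences were used for networks by \cite{ghosh} and \cite{wang}.

The second procedure is a noisy power iteration \citep{hardt}. Let $\nu_h=C_1(\sqrt{h\rho L}+L)$, and let $\mathrm{round}(x)$ round each coordinate of $x$ towards zero to a multiple of $n^{-2}$. An epoch consists of $\lceil\log_2n\rceil+2$ consecutive blocks.

\begin{algorithm}[ht]
\caption{Restarted power iteration (baseline $\Theta_1$ known)}\label{alg-power}
\begin{algorithmic}
\State Run $R$ independent copies of the following on each scale $h$.
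\For{each epoch}
\State $x\gets\mathrm{round}(\varepsilon/\sqrt n)$, with $\varepsilon$ uniform on $\{\pm1\}^n$.
\For{each block of the epoch}
\State Accumulate $\sum_tA(t)x$ over the block and set $z\gets\sum_tA(t)x-h\Theta_1x$.
\State If $\|z\|>\sqrt n\,\nu_h$, stop and output the current time.
\State $x\gets\mathrm{round}\{z/(\sqrt n\,\nu_h)\}$.
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

Neither procedure takes the jump size or the rank as an input.

\section{Theory}

Section~\ref{sec-ass} defines the minimax problem and Section~\ref{sec-main} gives its solution. Section~\ref{sec-lb} states the lower bounds, which are the main work, and Section~\ref{sec-comp} relates them to the literature. All proofs are in the appendices.

\subsection{Assumptions}\label{sec-ass}

Fix $\kappa_0\in(0,1]$ and $2\le r\le n$. A nonzero symmetric matrix with zero diagonal has rank at least two, so no rank is excluded.

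\begin{assumption}[No change]\label{ass-0}
The networks $A(t)$ are independent with a common graphon $\Theta\in\mathcal G_\rho$.
\end{assumption}

\begin{assumption}[One change]\label{ass-1}
The networks $A(t)$ are independent, with graphon $\Theta_1\in\mathcal G_\rho$ for $t\le\Delta$ and $\Theta_2\in\mathcal G_\rho$ for $t>\Delta$. Moreover,
\[
\|\Theta_1-\Theta_2\|_\F\ge\kappa_0n\rho\quad\mbox{and}\quad\mathrm{rank}(\Theta_1-\Theta_2)\le r.
\]
\end{assumption}

We denote the two laws by $\PP_\Theta$ and $\PP_{\Delta,\Theta_1,\Theta_2}$. A detector \emph{has delay at most $m$} if
\[
\PP_\Theta(\widehat t\le H)\le\alpha\quad\mbox{and}\quad\PP_{\Delta,\Theta_1,\Theta_2}(\Delta<\widehat t\le\Delta+m)\ge1-\alpha
\]
for all graphons as above and all $\Delta\in[m,H-m]$. Let $m^*(S)$ be the smallest integer $m\ge1$ achieved by an $S$-bit detector, and let $m^\circ(S)$ be the same quantity with a known baseline. Finally, put
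\[
\psi=\max\{1,\,n/\sqrt S\},\qquad\ell=\log(n/\kappa_0).
\]

\subsection{Main results}\label{sec-main}

\begin{theorem}\label{thm-main}
There are absolute constants $c,C>0$ such that the following holds whenever $n\ge C$, $H\ge2/(\kappa_0^2\rho)$ and $S\ge CL^5$.
\begin{itemize}
\item[(i)] (Unknown baseline.) If
\begin{equation}\label{eq-A}
\kappa_0^2n\ell^3\le c\min\{r,\psi\},
\end{equation}
then
\[
\frac{c}{\ell^{3/2}}\cdot\frac{\psi}{\kappa_0^2n\rho}\le m^*(S)\le CL^2\cdot\frac{\psi}{\kappa_0^2n\rho}.
\]
\item[(ii)] (Known baseline.) If $S\ge CnL^3$ and
\begin{equation}\label{eq-B}
\kappa_0^2n\ell^2\min\{r,\psi\}\le c,
\end{equation}
then
\[
\frac{c}{\ell}\cdot\frac{\min\{r,\psi\}}{\kappa_0^2n\rho}\le m^\circ(S)\le CL^2\cdot\frac{\min\{r,\psi\}}{\kappa_0^2n\rho}.
\]
\end{itemize}
\end{theorem}

Here $\ell\le L$, and there is no condition on $\rho$. Some special cases follow, with logarithmic factors ignored.
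\begin{itemize}
\item (Small jumps.) If $\kappa_0\lesssim n^{-1/2}$, then \eqref{eq-A} holds for every rank and every memory size. In dense networks this is the whole range in which a detector with unlimited memory needs more than a few observations.
\item (Unstructured changes.) If $r\asymp n$, then \eqref{eq-A} holds for every jump size, provided that $S\lesssim\kappa_0^{-4}$.
\item (Bounded rank.) For small jumps of bounded rank, the optimal delay $1/(\kappa_0^2n\rho)$ takes at most $n$ bits with a known baseline. It takes $n^2$ bits otherwise.
\end{itemize}

The upper bounds hold more generally.

\begin{proposition}\label{prop-ub}
Let $n\ge3$.
\begin{itemize}
\item[(i)] Algorithm~\ref{alg-sketch} uses at most $CqL^3$ bits. Its amortised cost at time $t$ is $O\{R(q+e_t)\}$ arithmetic operations, where $e_t$ is the number of edges of $A(t)$. For all $\kappa_0$ and $r$, it has delay at most
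\[
C+\frac{C}{\kappa_0^2\rho}\left(\sqrt{\frac Lq}+\frac{L^{3/2}}{q}+\frac{L^{5/4}}{n}\right).
\]
\item[(ii)] Algorithm~\ref{alg-power} uses at most $CnL^3$ bits. If $\kappa_0^2n\le r$, it has delay at most $CL^2r/(\kappa_0^2n\rho)$.
\end{itemize}
\end{proposition}

\begin{remark}\label{rem-open}
To monitor without a horizon, run a copy of the procedure on $(2^{i-1},2^{i+2}]$ at level $\alpha2^{-i-1}$, for each $i\ge1$. At most three copies are active at once, and the probability of any false alarm is at most $\alpha$. The memory bounds at time $t$ then hold with $L=\log(nt/\alpha)$. The delay bounds hold with $L=\log(n\Delta/\alpha)$, provided that they do not exceed $\Delta/4$.
\end{remark}

\subsection{Lower bounds}\label{sec-lb}

The lower bounds hold at every location of the change, so they are not caused by a shortage of pre-change data.

\begin{theorem}\label{thm-lb}
There are absolute constants $c,C>0$ such that, for $n\ge C$ and all integers $\Delta,m\ge1$,
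\[
\sup_\Theta\PP_\Theta(\widehat t\le\Delta+m)+\sup_{\Theta_1,\Theta_2}\PP_{\Delta,\Theta_1,\Theta_2}(\widehat t>\Delta+m)\ge\frac34
\]
in each of the following cases. The suprema are over the graphons of Assumptions~\ref{ass-0} and~\ref{ass-1}.
\begin{itemize}
\item[(i)] The detector has $S$ bits with $2\log n\le S\le n^2$, condition \eqref{eq-A} holds, and $m\le c\psi/(\kappa_0^2n\rho\,\ell^{3/2})$.
\item[(ii)] The detector has a known baseline and $S$ bits with $1\le S\le n^2$, condition \eqref{eq-B} holds, and $m\le c\min\{r,\psi\}/(\kappa_0^2n\rho\,\ell)$.
\item[(iii)] The detector has a known baseline and unlimited memory, $\kappa_0\le1/6$, and $m\le c/(\kappa_0^2n\rho)$.
\end{itemize}
\end{theorem}

Case (iii) is the usual second moment bound and is included for completeness. Case (i) remains true if the detector is told $\Delta$ and has unlimited memory at all other times.

The idea behind (i) and (ii) is to regard the alarm probability as a smooth function of the change. Averaging it over a Gaussian rank-one change produces a series whose $j$th term is a sum of derivatives along cycles of length $2j$. In case (i), moving $\Theta_2$ in one direction is nearly the same as moving $\Theta_1$ in the other. We can therefore assign the edges of each cycle alternately to the past and to the future. Each edge assigned to the past must pass through $S$ bits and contributes a factor $\sqrt S$. Because the edges alternate, the sum over nodes contributes no power of $n$. A determinant identity makes this reassignment exact. In case (ii) the same cycle derivatives are bounded by a martingale argument.

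\subsection{Comparisons with existing work}\label{sec-comp}

\cite{yu2021} obtain the delay $r\log(\Delta/\alpha)/(\kappa_0^2n\rho)$ in polynomial time. With $q=\binom n2$, Proposition~\ref{prop-ub}(i) and Remark~\ref{rem-open} remove the factor $r$ at a logarithmic cost. This is what the two-sample rates of \cite{ghosh} suggest. Proposition~3 of \cite{yu2021} states a lower bound on the worst-case expected delay that contains the factor $\max\{1,r^2/n\}$. It follows that this factor does not apply to the high-probability delay when $\Delta$ is polynomial in $n$. Theorem~\ref{thm-main}(ii) identifies a setting in which the factor $r$ is unavoidable.

The closest lower bound is due to \cite{li}. They show that a \emph{linear} sketch needs order $n^2/\lambda^4$ measurements to approximate the operator norm within a factor $\lambda$. Their hard instance is a Gaussian rank-one spike. We use the same spike, and our exponent corresponds to theirs. Linear sketch bounds have since been transferred to integer sketches by \cite{grib}, and to turnstile algorithms through a theorem of Jiang, Liu and Yu; see \cite{yang}. That transfer concerns algorithms which are correct on all update streams. A detector only has to work on piecewise identically distributed data, and may compress its past in any way. Theorem~\ref{thm-lb}(i) treats this situation directly.

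The rate $1/\sqrt S$ also appears in testing problems without rank constraints. Examples are correlation testing \citep{hadar}, distributed signal detection \citep{szabo} and distribution testing \citep{diak,acharya}. These results do not cover rank-constrained alternatives, and Theorem~\ref{thm-main}(ii) shows that the constraint can change the answer. Bounding a one-way message by hypercontractivity is an idea from \cite{gavinsky}. Adding a shared Gaussian to both inputs resembles a device of \cite{hadar}.

Memory lower bounds for other planted problems are given by \cite{dudeja}, \cite{garg} and \cite{pensia}. There the noise distribution is known. In Theorem~\ref{thm-lb}(i) the difficulty lies in remembering it.

\section{Discussions}

We have determined the tradeoff between memory and delay up to logarithmic factors, under \eqref{eq-A} for an unknown baseline and under \eqref{eq-B} for a known one. We have not determined the powers of the logarithms, nor the known-baseline delay for $S\ll n$.

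Some condition on the jump size is necessary. For example, let $\kappa_0\asymp1$ and $\rho\asymp\log(n)/n$, and run Algorithm~\ref{alg-sketch} with $q=\binom n2$ on polylogarithmic scales only. Its block sums are then sparse. With high probability they fit in $n$ times a polylogarithmic number of bits, and the delay is polylogarithmic. The full tradeoff for such large jumps remains open.

\appendix
\section*{Appendices}

Appendix~\ref{app-lem} contains the lemmas and Appendix~\ref{app-main} deduces the main results.

\section{Lemmas}\label{app-lem}

Throughout, $p=\lfloor n/2\rfloor$ and $J=\lceil\log p\rceil$. In Sections~\ref{app-gauss}--\ref{app-sim}, $n$ exceeds a large absolute constant. The letters $W,Z,Z',Z_0,Z_1,\ldots$ denote independent $p\times p$ matrices with independent $N(0,1)$ entries. The letters $u,v,u_i,v_i$ denote independent $N(0,I_p)$ vectors. Transposes of complex matrices are not conjugated.

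\subsection{Gaussian tools}\label{app-gauss}

Let $\zeta=Z+\mathrm iZ'$. We use three standard facts.
\begin{itemize}
\item[(G1)] For bounded measurable $f$ and any polynomial $Q$,
\[
Q(\partial_x)\,\E f(x+Z)=\E\{f(x+Z)Q(\zeta)\}.
\]
This holds in any dimension. It follows by differentiating $\E f(x+y+Z)=\E\{f(x+Z)e^{(y,\zeta)}\}$ at $y=0$. Also, $\E Q(z+\zeta)=Q(z)$ for complex $z$.
\item[(G2)] For a real tensor $\mathsf T\in(\R^{p\times p})^{\otimes l}$, the variable $\E\{(\mathsf T,\zeta^{\otimes l})\mid Z\}$ lies in the $l$th Wiener chaos. For $s\ge2$, its $L^s$ norm is at most $(s-1)^{l/2}\sqrt{l!}\,\|\mathsf T\|$ \citep[Chapters 3 and 5]{janson}.
\item[(G3)] $\E\|\zeta\|_\op^s\le(C\sqrt p)^s$ for $1\le s\le p$ \citep[a consequence of][Theorem 4.4.5]{versh}.
\end{itemize}

\begin{lemma}\label{lem-level}
Let $g$ and $f_1,\ldots,f_{2^S}$ take values in $[0,1]$, with $\sum_\mu f_\mu=1$. For $0\le l\le S$,
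\[
\big\|\E\{g(Z)\zeta^{\otimes l}\}\big\|\le\sqrt{l!}\quad\mbox{and}\quad\sum_\mu\big\|\E\{f_\mu(Z)\zeta^{\otimes l}\}\big\|\le(6S)^{l/2}.
\]
\end{lemma}

\begin{proof}
The tensors are real and the case $l=0$ is trivial. The first bound follows from (G2) with $s=2$, by duality. For the second, let $\pi_\mu=\E f_\mu(Z)$ and $s=2+2S/l$. By duality, H\"older's inequality and (G2), the $\mu$th term is at most $\pi_\mu^{1-1/s}(s-1)^{l/2}\sqrt{l!}$. Now $\sum_\mu\pi_\mu^{1-1/s}\le2^{S/s}\le2^{l/2}$ and $(s-1)^l\,l!\le(l+2S)^l\le(3S)^l$.
\end{proof}

For a function $P$ on $\R^{p\times p}$, let $\partial$ be the matrix of partial derivatives and let
\[
\mathcal S_tP(x)=\E P(x+tuv^\top).
\]
The entries of $\partial$ commute. Thus $(\partial^\sharp)^iP$ is a well-defined $2p\times2p$ matrix of derivatives of order $i$.

\begin{lemma}[Cycle expansion]\label{lem-exp}
If $P$ and each of its derivatives are bounded, then
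\[
\bigg\|\mathcal S_\theta P-P-\frac12\sum_{j=1}^{J-1}\int_0^\theta t^{2j-1}\mathcal S_t\big\{\tr(\partial^\sharp)^{2j}P\big\}\,dt\bigg\|_\infty\le p\,\theta^{2J}\sup_x\big\|(\partial^\sharp)^{2J}P(x)\big\|_\op.
\]
\end{lemma}

\begin{proof}
Fix $x$. Stack $u$ and $v$ into $\gamma\in\R^{2p}$ and put
\[
I_i(t)=\E\big[\gamma^\top\{(\partial^\sharp)^iP\}(x+tuv^\top)\,\gamma\big].
\]
Then $\frac{d}{dt}\mathcal S_tP(x)=I_1(t)/2$. On functions of $x+tuv^\top$, the gradient in $\gamma$ acts as $t\partial^\sharp\gamma$. Gaussian integration by parts in the left factor $\gamma$ therefore gives
\[
I_i(t)=\mathcal S_t\{\tr(\partial^\sharp)^iP\}(x)+tI_{i+1}(t).
\]
Apply this for $i=1,\ldots,2J-1$. Odd powers of a dilation have zero trace, and $|I_{2J}(t)|\le2p\sup\|(\partial^\sharp)^{2J}P\|_\op$. Integrating over $t\in[0,\theta]$ completes the proof.
\end{proof}

\subsection{One message}

Let $\mathcal A(x,y)=\sum_{\mu=1}^{2^S}f_\mu(x)g_\mu(y)$, where all $f_\mu,g_\mu$ take values in $[0,1]$ and $\sum_\mu f_\mu=1$. This is the rejection probability of a test that sees $y$ and an $S$-bit message about $x$. Define
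\[
\Psi_K(x,y)=\E\,\mathcal A(x+KW+Z_1,\;y+KW+Z_2)
\]
and the operators
\[
\mathcal D_t\Psi(x,y)=\E\Psi\big(x-\tfrac t2uv^\top,\,y+\tfrac t2uv^\top\big),\qquad
\mathcal W_t\Psi(x,y)=\E\Psi\big(x+\tfrac t2uv^\top,\,y+\tfrac t2uv^\top\big).
\]
They are contractions in the supremum norm, and they commute with translations and with each other.

\begin{lemma}\label{lem-one}
If $S\ge J$, $\theta^2\sqrt{SJ}\le c$ and $\theta^2pJ^2\le cK^2$, then
\[
\|(\mathcal D_\theta-\mathcal W_\theta)\Psi_K\|_\infty\le C\theta^2\sqrt{SJ}+4p^{-3}.
\]
\end{lemma}

\begin{proof}
Let $\ba=\partial_x^\sharp$, $\bb=\partial_y^\sharp$, $\bw=(\ba+\bb)/2$ and $\bd=(\bb-\ba)/2$. Put $K_0=K/\sqrt J$ and $\Psi^{(i)}=\Psi_{\sqrt iK_0}$ for $0\le i\le J$. Let
\[
\Lambda=C_2\max\big\{(SJ)^{1/4},\,\sqrt{pJ}/K_0\big\},
\]
where $C_2$ is a large absolute constant. For small $c$, the hypotheses give $\theta\Lambda\le e^{-2}$.

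\step{Step 1 -- Alternating words.} An alternating word is a product
\[
\bw^{k_1}\bb\,\bw^{k_2}\ba\cdots\bw^{k_{2l-1}}\bb\,\bw^{k_{2l}}\ba,\qquad l\ge1,\quad k_1,\ldots,k_{2l}\ge0.
\]
We claim that $\tr\bd^{2j}-\tr\bw^{2j}$ is a linear combination of traces of alternating words of length $2j$, whose coefficients have absolute values summing to at most $4^j$.

This is a polynomial identity in the entries, so we may treat $\ba$ and $\bb$ as numerical matrices. For small $z$, let $N=I+z\bw$. Then $I-z\bd=N-z\bb$ and $I+z\bd=N-z\ba$, so
\[
(I-z\bd)N^{-1}(I+z\bd)=I-z\bw+z^2\bb N^{-1}\ba.
\]
Taking determinants,
\[
\det(I-z^2\bd^2)=\det(I-z^2\bw^2)\,\det\big\{I+z^2(I-z\bw)^{-1}\bb(I+z\bw)^{-1}\ba\big\}.
\]
Take logarithms and compare the coefficients of $z^{2j}$. This gives
\[
\tr\bd^{2j}-\tr\bw^{2j}=\sum_{l=1}^j\frac jl\sum_{k_1+\cdots+k_{2l}=2j-2l}\pm\tr\big(\bw^{k_1}\bb\,\bw^{k_2}\ba\cdots\bw^{k_{2l}}\ba\big).
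\]
The claim follows because $\frac jl\binom{2j-1}{2l-1}=\binom{2j}{2l}$.

\step{Step 2 -- The size of one word.} Fix $i\ge1$ and $(x,y)$. Apply (G1) to the function $(x',y',o)\mapsto\Psi^{(i)}(x+x'+o,\,y+y'+o)$. For every polynomial $Q$ in three matrices we get
\begin{equation}\label{eq-rep}
Q(\ba,\bb,\bw)\Psi^{(i)}(x,y)=\E\Big\{\mathcal A(X,Y)\,Q\Big(\zeta_1^\sharp,\,\zeta_2^\sharp,\,\frac{\zeta_0^\sharp}{2\sqrt iK_0}\Big)\Big\}.
\end{equation}
Here $X=x+\sqrt iK_0W+Z_1$ and $Y=y+\sqrt iK_0W+Z_2$. The matrices $\zeta_0,\zeta_1,\zeta_2$ are independent copies of $\zeta$ with real parts $W,Z_1,Z_2$.

For fixed complex matrices $N_1,\ldots,N_{2l}$, consider the bilinear form on tensors determined by
\[
(B_1\otimes\cdots\otimes B_l,\;A_1\otimes\cdots\otimes A_l)\mapsto\tr(N_1B_1N_2A_1\cdots N_{2l-1}B_lN_{2l}A_l).
\]
Each $N_s$ joins one index of the first tensor to one index of the second. After permuting indices, the matrix of this form is a Kronecker product of the $N_s$ or their transposes. Its norm is therefore at most $\prod_s\|N_s\|_\op$.

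Condition on $\zeta_0$. Then $(X,\zeta_1)$ and $(Y,\zeta_2)$ are independent. For the trace of an alternating word, the conditional expectation in \eqref{eq-rep} is the sum over $\mu$ of such a form, evaluated at
\[
\E\{g_\mu(Y)(\zeta_2^\sharp)^{\otimes l}\mid\zeta_0\}\quad\mbox{and}\quad\E\{f_\mu(X)(\zeta_1^\sharp)^{\otimes l}\mid\zeta_0\}.
\]
Dilation multiplies the Frobenius norm by $\sqrt2$. Suppose that the word has length $2j\le2J$. By Lemma~\ref{lem-level} and (G3), its trace applied to $\Psi^{(i)}$ has absolute value at most
\begin{equation}\label{eq-word}
2^l\sqrt{l!}\,(6S)^{l/2}(C\sqrt p/K_0)^{2j-2l}\le(24SJ)^{l/2}(C\sqrt p/K_0)^{2j-2l}\le\sqrt{24SJ}\,(\Lambda/4)^{2j-2}.
\end{equation}
Together with Step 1, this gives
\begin{equation}\label{eq-a}
\big\|(\tr\bd^{2j}-\tr\bw^{2j})\Psi^{(i)}\big\|_\infty\le C\sqrt{SJ}\,\Lambda^{2j-2},\qquad1\le j\le J.
\end{equation}

\step{Step 3 -- The remainders.} We show that, for $i\ge1$ and at every point,
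\begin{equation}\label{eq-b}
\|\bd^{2J}\Psi^{(i)}\|_\op\le\Lambda^{2J}\quad\mbox{and}\quad\|\bw^{2J}\Psi^{(i)}\|_\op\le(\Lambda/4)^{2J}.
\end{equation}
The second bound follows from \eqref{eq-rep} and (G3). For the first, expand $\bd^{2J}$ from left to right. Substitute $\bd=\bb-\bw$ until a letter $\bb$ is chosen, then $\bd=\bw-\ba$ until a letter $\ba$ is chosen, and so on. This produces $4^J$ signed words in which $\bb$ and $\ba$ alternate.

Let $\mathbf m$ be one of these words, with $l\ge1$ letters $\bb$. For real unit vectors $e$ and $e'$, write $e^\top\mathbf me'=\tr(\mathbf me'e^\top)$. If $\mathbf m$ has $l$ letters $\ba$, absorb its last power of $\bw$ and the matrix $e'e^\top$ into $N_1$. Then \eqref{eq-word} applies. If it has $l-1$ letters $\ba$, take $A_l=e'e^\top$, which has Frobenius norm one. Step 2 then gives the bound
\[
2^{l-1/2}\sqrt{l!}\,(6S)^{(l-1)/2}(C\sqrt p/K_0)^{2J-2l+1}\le(24SJ)^{(2l-1)/4}(C\sqrt p/K_0)^{2J-2l+1},
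\]
where we used $l!\le J^{l-1}$. Each word thus contributes at most $(\Lambda/4)^{2J}$, which proves \eqref{eq-b}.

\step{Step 4 -- The common shift.} Let $\mathcal E_t=\mathcal D_t-\mathcal W_t$. We have $\Psi^{(i)}(x,y)=\E\Psi^{(i-1)}(x+K_0W,y+K_0W)$. Hence, by (G1),
\[
\mathcal E_t\big(\tr\bw^{2j}\,\Psi^{(i)}\big)(x,y)=\frac{2}{(2K_0)^{2j}}\,\E\big\{\tr(\zeta_0\zeta_0^\top)^j\;\mathcal E_t\Psi^{(i-1)}(x+K_0W,\,y+K_0W)\big\}.
\]
Here $\tr(\zeta_0\zeta_0^\top)^j=(\mathsf T,\zeta_0^{\otimes2j})$, where $\mathsf T$ has $p^{2j}$ entries equal to one and all others zero. So (G2) gives, for $j\le J$,
\begin{equation}\label{eq-c}
\big\|\mathcal E_t\big(\tr\bw^{2j}\,\Psi^{(i)}\big)\big\|_\infty\le\frac{2p^j\sqrt{(2j)!}}{(2K_0)^{2j}}\,\|\mathcal E_t\Psi^{(i-1)}\|_\infty\le\Lambda^{2j}\|\mathcal E_t\Psi^{(i-1)}\|_\infty.
\end{equation}

\step{Step 5 -- Conclusion.} Apply Lemma~\ref{lem-exp} to the two functions $\delta\mapsto\Psi^{(i)}(x\mp\delta/2,\,y+\delta/2)$, for which $\partial^\sharp$ acts as $\bd$ and as $\bw$. For $\theta'\le\theta$, the difference of the two expansions is
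\[
\mathcal E_{\theta'}\Psi^{(i)}=\frac12\sum_{j=1}^{J-1}\int_0^{\theta'}t^{2j-1}\Big\{\mathcal D_t(\tr\bd^{2j}-\tr\bw^{2j})\Psi^{(i)}+\mathcal E_t\big(\tr\bw^{2j}\,\Psi^{(i)}\big)\Big\}dt+\mathrm{Rem}.
\]
By \eqref{eq-b}, $|\mathrm{Rem}|\le2pe^{-4J}\le2p^{-3}$. Let $\epsilon_i=\sup_{t\le\theta}\|\mathcal E_t\Psi^{(i)}\|_\infty$. Then \eqref{eq-a} and \eqref{eq-c} yield
\[
\epsilon_i\le C\theta^2\sqrt{SJ}+2p^{-3}+e^{-4}\epsilon_{i-1}.
\]
Since $\epsilon_0\le1$ and $\Psi^{(J)}=\Psi_K$, iterating $J$ times proves the lemma.
\end{proof}

\subsection{A sequence of messages}

\begin{lemma}\label{lem-many}
Let $X_t=\delta+\sqrt TZ_t$ for $t=1,\ldots,T$. Suppose that $\mu_t\in\{0,1\}^S$ is drawn from a Markov kernel applied to $(X_t,\mu_1,\ldots,\mu_{t-1})$. Let $P(\delta)$ be the probability of a fixed event $\mathcal B$ determined by $\mu_1,\ldots,\mu_T$. If $\theta^2p\le c$, then
\[
\|\mathcal S_\theta P-P\|_\infty\le C\theta^2\big(\sqrt S+p/\sqrt T\big)+p^{-3}.
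\]
\end{lemma}

\begin{proof}
Fix $\delta$. Let $\eta_t=(Z_t+\mathrm iZ_t')/\sqrt T$ and $\zeta_t=\eta_1+\cdots+\eta_t$. By (G1), $Q(\partial)P(\delta)=\E\{1_{\mathcal B}Q(\zeta_T)\}$. In particular, $\|(\partial^\sharp)^{2J}P\|_\op\le(Cp)^J$ by (G3). By Lemma~\ref{lem-exp}, it remains to prove that
\begin{equation}\label{eq-cyc}
|\tr(\partial^\sharp)^{2j}P(\delta)|\le C^jp^{j-1}\big(\sqrt S+p/\sqrt T\big),\qquad1\le j\le J.
\end{equation}

\step{Step 1 -- A martingale.} Let $\mathcal F_t=\sigma(\mu_1,\ldots,\mu_t)$ and $G_t=\E(Z_t\mid\mathcal F_t)$. For every complex $\mathcal F_{t-1}$-measurable matrix $x$,
\begin{equation}\label{eq-G}
\E\{|(x,G_t)|^2\mid\mathcal F_{t-1}\}\le\|x\|_\F^2\quad\mbox{and}\quad\E(\|G_t\|_\F^2\mid\mathcal F_{t-1})\le2S.
\end{equation}
The first bound is Jensen's inequality. For the second, let $\pi$ be the conditional probability of the observed $\mu_t$ given $\mathcal F_{t-1}$. For real $x$,
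\[
(x,G_t)\le\log\E(e^{(x,Z_t)}\mid\mathcal F_t)\le\|x\|_\F^2/2+\log(1/\pi).
\]
Taking $x=G_t$ gives $\|G_t\|_\F^2\le2\log(1/\pi)$, and the entropy of $\mu_t$ is at most $S$.

For a polynomial map $F$ with $F(0)=0$ and derivative $DF$, let
\[
\widehat F_t=\E\{F(\zeta_t)\mid\mathcal F_t\},\qquad\varrho_t=F(\zeta_t)-F(\zeta_{t-1})-DF(\zeta_{t-1})\eta_t.
\]
Given $\mathcal F_{t-1}$, the pair $(\eta_t,\mu_t)$ is independent of $\zeta_{t-1}$. Also, $\E F(z+\eta_t)=F(z)$. Hence $\widehat F_t$ is a martingale started at zero, with increments
\begin{equation}\label{eq-inc}
\widehat F_t-\widehat F_{t-1}=T^{-1/2}\,\E\{DF(\zeta_{t-1})\mid\mathcal F_{t-1}\}\,G_t+\E(\varrho_t\mid\mathcal F_t).
\end{equation}
Let $\phi(z)=\tr(z^\sharp)^{2j}$, whose gradient is $\nabla\phi(z)=4j\,z(z^\top z)^{j-1}$.

\step{Step 2 -- The gradient.} Take $F=\nabla\phi$. As a map between Frobenius norms, $DF(z)$ has norm at most $8j^2\|z\|_\op^{2j-2}$. By (G3) and the second bound in \eqref{eq-G}, the first term of \eqref{eq-inc} has second moment at most $C^jp^{2j-2}S/T$.

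The remainder $\varrho_t$ is $4j$ times a sum of at most $4^j$ products. Each product has $2j-1$ factors, at least two of which are $\eta_t$ or its transpose. From $\|\cdot\|_\F^2\le p\|\cdot\|_\op^2$ and (G3), we get $\E\|\varrho_t\|_\F^2\le C^jp^{2j}/T^2$. Summing the orthogonal increments gives
\begin{equation}\label{eq-grad}
\E\big\|\E\{\nabla\phi(\zeta_t)\mid\mathcal F_t\}\big\|_\F^2\le C^jp^{2j-2}(S+p^2/T),\qquad t\le T.
\end{equation}

\step{Step 3 -- The trace.} Take $F=\phi$. By the first bound in \eqref{eq-G}, the first term of \eqref{eq-inc} has second moment at most $1/T$ times the right side of \eqref{eq-grad}. The remainder has mean zero given $\zeta_{t-1}$. The Gaussian Poincar\'e inequality in $(Z_t,Z_t')$, followed by the same expansion into products, gives
\[
\E|\varrho_t|^2\le\frac2T\,\E\|\nabla\phi(\zeta_t)-\nabla\phi(\zeta_{t-1})\|_\F^2\le C^jp^{2j}/T^2.
\]
Therefore $\E|\widehat\phi_T|^2\le C^jp^{2j-2}(S+p^2/T)$. Since $\mathcal B\in\mathcal F_T$, the left side of \eqref{eq-cyc} is at most $\E|\widehat\phi_T|$. This proves \eqref{eq-cyc}.
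\end{proof}

\subsection{From Gaussian matrices to networks}\label{app-sim}

\begin{lemma}\label{lem-sim}
Let $B=\lceil2m\rho+10\ell\rceil$ and $s^2=\rho^2/(320B\ell)$. There is a Markov kernel that, for every $\vartheta\in[\rho/4,3\rho/4]$, maps $N(\vartheta,s^2)$ to a law within total variation distance $(B+1)e^{-10\ell}$ of $\mathrm{Bernoulli}(\vartheta)^{\otimes m}$.
\end{lemma}

\begin{proof}
By sufficiency of the sample mean, one draw from $N(\vartheta,s^2)$ can be turned into $B$ independent draws $y_i$ from $N(\vartheta,Bs^2)$. For each $i$, draw a bit with success probability $y_i/\rho$ clipped to $[0,1]$. Since $y_i/\rho$ has variance $1/(320\ell)$ and mean in $[1/4,3/4]$, clipping changes its mean by at most $e^{-10\ell}$.

Now produce $m$ outputs. Each is zero with probability $1-\rho$, and otherwise equals the next unused bit, or zero if none is left. The bits run out with probability at most $e^{(e-1)m\rho-B}\le e^{-10\ell}$. An unlimited supply of $\mathrm{Bernoulli}(\vartheta/\rho)$ bits would give exactly the target law.
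\end{proof}

\begin{lemma}\label{lem-prior}
Let $1\le k\le p$ and $\Gamma=k^{-1/2}\sum_{i\le k}u_iv_i^\top$. With probability at least $1-C/p$, we have $\|\Gamma\|_\F^2\ge p^2/2$ and $\|\Gamma\|_\infty\le C\log p$.
\end{lemma}

\begin{proof}
The variable $V=k^{-1}\sum_i\|v_i\|^2$ has mean $p$ and variance at most $2p$. Given the $v_i$, the squared norms of the $p$ rows of $\Gamma$ are independent, with mean $V$ and variance at most $2V^2$. Two applications of Chebyshev's inequality give the first bound. The second follows from $\E e^{\pm\Gamma_{ij}/2}=\{1-1/(4k)\}^{-k/2}\le2$ and a union bound.
\end{proof}

\subsection{A concentration bound}

We use Bernstein's inequality in the following form. Consider a sum of independent centred variables, each bounded by $M$, with total variance at most $v$. With probability at least $1-2e^{-x}$, its absolute value is at most $\sqrt{2vx}+Mx$.

\begin{lemma}\label{lem-conc}
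Let the $2q$ coordinates of $\xi,\xi'\in\R^q$ be independent. Suppose that each is a sum of independent centred variables bounded by one, and has variance at most $v$. For $\beta\in\R^q$ and $x\ge\max\{1,\log(2q)\}$, with probability at least $1-8e^{-x}$,
\[
\big|(\beta+\xi,\beta+\xi')-\|\beta\|^2\big|\le\|\beta\|^2/2+C\big(v\sqrt{qx}+vx^{3/2}+x^{5/2}\big).
\]
\end{lemma}

\begin{proof}
With probability at least $1-4e^{-x}$, both $|(\beta,\xi)|$ and $|(\beta,\xi')|$ are at most
\[
(\sqrt{2vx}+x)\|\beta\|\le\|\beta\|^2/4+4vx+2x^2.
\]
With probability at least $1-e^{-x}$, every $|\xi_j|$ is at most $M=2\sqrt{vx}+2x$. With probability at least $1-e^{-x}$, Chernoff's bound gives $\sum_j\min\{\xi_j^2,M^2\}\le2qv+M^2x$. Given $\xi$ in the last two events, with probability at least $1-2e^{-x}$,
\[
|(\xi,\xi')|\le\sqrt{2vx}\,(\sqrt{2qv}+M\sqrt x)+Mx.
\]
Collecting terms and using $2\sqrt v\,x^2\le vx^{3/2}+x^{5/2}$ gives the result.
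\end{proof}

\section{Proofs of main results}\label{app-main}

\begin{proof}[Proof of Proposition~\ref{prop-ub}]
Let $D=\Theta_2-\Theta_1$.

\step{Part (i).} The algorithm stores $O(Rq\log(2H))$ integers of absolute value at most $Hn^2$. The signs of each sketch are generated from $O(\log n)$ bits. Scale $h$ is updated once every $h$ steps. This gives the memory and time bounds.

Condition on the sketches. Each bucket has at most $n^2/q$ pairs, so the coordinates of $Y_4-Y_1$ and $Y_5-Y_2$ have variance at most $v_h$. At most $2HR$ comparisons are made. Apply Lemma~\ref{lem-conc} with $x=CL$ to each comparison in which the two differences have a common mean $\beta$. With probability at least $1-\alpha/2$, all these statistics are within $\|\beta\|^2/2+\tau_h$ of $\|\beta\|^2$. In particular, no alarm is raised before a change.

For one sketch, $\|\Phi D\|^2$ has mean $\|D\|_\F^2/2$ and variance at most twice its squared mean. By the Paley--Zygmund inequality, $\|\Phi D\|^2\ge\|D\|_\F^2/4$ with probability at least $1/12$. Hence some sketch has this property with probability at least $1-\alpha/2$.

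Let $h$ be the smallest power of two with $(h\kappa_0n\rho)^2>16\tau_h$. Then $3h$ is at most the stated delay. Consider the comparison whose third block contains $\Delta+1$. It takes place by time $\Delta+3h$ and has $\beta=h\Phi D$. For a good sketch, its statistic is at least $\|\beta\|^2/2-\tau_h>\tau_h$.

\step{Part (ii).} Each copy on each scale stores $2n$ numbers of $O(L)$ bits, which gives the memory bound. Let $y_*$ be a unit eigenvector of $D$ whose eigenvalue $\lambda$ satisfies $|\lambda|\ge\kappa_0n\rho/\sqrt r$.

The vector $x$ always has norm at most one and is independent of the current block. For a unit vector $y$, the variable $(y,z-\E(z\mid x))$ is, given $x$, a sum of independent centred terms bounded by one, with total variance at most $2h\rho$. With probability at least $1-\alpha/2$, it has absolute value at most $\nu_h$ in all blocks and copies, for $y=y_*$ and for all coordinate vectors $y$. On this event no alarm is raised before a change.

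Let $h$ be the smallest power of two with $h|\lambda|\ge10\sqrt n\,\nu_h$. Since $\kappa_0^2n\le r$, we have $h\le CLr/(\kappa_0^2n\rho)$. Consider the first epoch of scale $h$ that lies wholly after $\Delta$. By the Paley--Zygmund inequality, with probability at least $1-\alpha/2$ some copy starts this epoch with $\beta=|(y_*,x)|\ge1/(4\sqrt n)$. Each block without an alarm replaces $\beta$ by at least
\[
\frac{h|\lambda|\beta-\nu_h}{\sqrt n\,\nu_h}-n^{-3/2}\ge10\beta-\frac2{\sqrt n}\ge2\beta.
\]
Since $\beta\le1$, an alarm occurs within the epoch. The delay is at most $2h(\lceil\log_2n\rceil+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lb}]
We use bipartite networks. A matrix $\vartheta\in[0,\rho]^{p\times p}$ represents the graphon $\vartheta^\sharp$, with an isolated node added if $n$ is odd. Scalars are added to matrices entrywise.

In cases (i) and (ii) the change is $3\kappa_0\rho\Gamma$, with $\Gamma$ as in Lemma~\ref{lem-prior} and $k\le r/2$. Either of \eqref{eq-A} and \eqref{eq-B} implies $\kappa_0\log n\le\sqrt c$. So with probability $1-o(1)$ the change has entries bounded by $\rho/8$, and its dilation has rank at most $r$ and Frobenius norm at least $3\kappa_0\rho p\ge\kappa_0n\rho$. Here and below, $o(1)$ tends to zero as $n\to\infty$, uniformly in the other parameters.

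In both cases $m\rho\le\kappa_0^{-2}$, so the integer $B$ below is at most $Ce^{2\ell}$. Lemma~\ref{lem-sim} is applied at most $n^4$ times, and its errors add up to $o(1)$.

\step{Case (i), Step 1 -- The two priors.} Set
\[
k=\lfloor r/2\rfloor,\quad K^2=B=\lceil2m\rho+10\ell\rceil,\quad\sigma^2=\frac{\rho^2}{960B\ell},\quad\theta=\frac{3\kappa_0\rho}{\sigma\sqrt k},\quad\delta=\theta\sum_{i\le k}u_iv_i^\top,
\]
so that $\sigma\delta=3\kappa_0\rho\Gamma$. Let
\[
X=KW+Z_0+Z_1\pm\delta/2,\qquad Y=KW+2Z_0+Z_2+\delta/2,
\]
with the plus sign under the null and the minus sign under the alternative. Put $\vartheta_1=\rho/2+\sigma X$. Put $\vartheta_2=\vartheta_1$ under the null and $\vartheta_2=\vartheta_1+\sigma\delta$ under the alternative. Under both,
\[
\rho/2+\sigma Y=\vartheta_2+\sigma\Xi,\qquad\Xi=Z_0+Z_2-Z_1.
\]
The matrix $\Xi$ has independent $N(0,3)$ entries. It is uncorrelated with $KW+Z_0+Z_1$, and hence independent of $(X,\delta)$.

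The entries of $\sigma(KW+Z_0+Z_1)$ have variance at most $\rho^2/(480\ell)$. They are therefore all bounded by $\rho/8$ with probability $1-o(1)$. So with probability $1-o(1)$, all entries of $\vartheta_1$ and $\vartheta_2$ lie in $[\rho/4,3\rho/4]$, and the pair satisfies the relevant assumption.

\step{Step 2 -- The reduction.} Fix the seed. Let $f_\mu(X)$ be the probability that the detector is in state $\mu$ after $\Delta$ networks drawn from $\vartheta_1$, clipped to $[0,\rho]$. Generate $m$ further networks by applying Lemma~\ref{lem-sim} entrywise to $\rho/2+\sigma Y$. Let $g_\mu(Y)$ be the probability that the detector, continued from state $\mu$ on these networks, has raised an alarm by time $\Delta+m$.

Under the null and the alternative, the alarm probabilities of this simulation are
\[
\E(\mathcal W_\theta^k\Psi_K)(Z_0,2Z_0)\quad\mbox{and}\quad\E(\mathcal D_\theta^k\Psi_K)(Z_0,2Z_0).
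\]
After averaging over the seed, Step 1 and Lemma~\ref{lem-sim} show that the first is at most $\sup\PP_\Theta(\widehat t\le\Delta+m)+o(1)$. Likewise, the second is at least $1-\sup\PP_{\Delta,\Theta_1,\Theta_2}(\widehat t>\Delta+m)-o(1)$.

\step{Step 3 -- The comparison.} We have $k\theta^2=8640\,\kappa_0^2B\ell$, $\psi=n/\sqrt S$ and $J\le\min\{S,2\ell\}$. By \eqref{eq-A} and the bound on $m$,
\[
k\theta^2\sqrt{SJ}\le C\kappa_0^2(m\rho+\ell)\,\ell^{3/2}\sqrt S\le Cc,\qquad\frac{\theta^2pJ^2}{K^2}\le\frac{C\kappa_0^2n\ell^3}{r}\le Cc.
\]
So Lemma~\ref{lem-one} applies when $c$ is small. The operators are commuting contractions, and therefore
\[
\|(\mathcal D_\theta^k-\mathcal W_\theta^k)\Psi_K\|_\infty\le k\|(\mathcal D_\theta-\mathcal W_\theta)\Psi_K\|_\infty\le Cc+4p^{-2}.
\]
The two error probabilities thus sum to at least $1-Cc-o(1)\ge3/4$.

\step{Case (ii).} Let $k=\min\{\lfloor r/2\rfloor,\lceil p/\sqrt S\rceil\}$, which lies between $\min\{r,\psi\}/3$ and $\min\{r,\psi\}$. Split the $m$ post-change times into $T=k^2$ consecutive groups, possibly empty, each of size at most $m'=\lceil m/T\rceil$. Set
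\[
B=\lceil2m'\rho+10\ell\rceil,\qquad\sigma^2=\frac{\rho^2}{320TB\ell},\qquad\theta=\frac{3\kappa_0\rho}{\sigma\sqrt k}.
\]
Take $\vartheta_1=\rho/2$ and $\vartheta_2=\rho/2+\sigma\delta$, where $\delta=0$ under the null and $\delta=\theta\sum_{i\le k}u_iv_i^\top$ under the alternative.

The seed and the state $M_\Delta$ are independent of $\delta$ and have the same law under both hypotheses. Condition on them. Generate the $t$th group of networks by applying Lemma~\ref{lem-sim} entrywise to $\rho/2+\sigma(\delta+\sqrt TZ_t)$, and let $\mu_t$ be the state after that group. This is the setting of Lemma~\ref{lem-many}, and the two alarm probabilities are $P(0)$ and $\mathcal S_\theta^kP(0)$. By \eqref{eq-B} and the bound on $m$,
\[
\theta^2p=2880\,\kappa_0^2pkB\ell\le C\kappa_0^2n\ell\,(m\rho/k+k\ell)\le Cc.
\]
Since $k\sqrt S\le n\le3p$, Lemma~\ref{lem-many} gives
\[
|\mathcal S_\theta^kP(0)-P(0)|\le k\big\{C\theta^2(\sqrt S+p/k)+p^{-3}\big\}\le Cc+p^{-2}.
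\]
We conclude as in case (i).

\step{Case (iii).} Take $\vartheta_1=\rho/2$ and $\vartheta_2=\rho/2+3\kappa_0\rho\,xy^\top$, with $x,y$ independent and uniform on $\{\pm1\}^p$. This pair satisfies Assumption~\ref{ass-1}. Let $(x',y')$ be an independent copy of $(x,y)$, and let
\[
\lambda=\frac{9m\kappa_0^2\rho^2}{(\rho/2)(1-\rho/2)}\le\frac{36c}{n}.
\]
For the first $\Delta+m$ networks, the $\chi^2$ divergence of the mixture from the null satisfies
\[
1+\chi^2=\E\prod_{i,j}\Big(1+\frac\lambda mx_ix_i'y_jy_j'\Big)^m\le\E e^{\lambda(x,x')(y,y')}\le\E e^{\lambda^2p(x,x')^2/2}\le(1-\lambda^2p^2)^{-1/2}.
\]
For small $c$, the total variation distance is therefore at most $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Apply Proposition~\ref{prop-ub}(i) with the largest $q\le\binom n2$ that fits in $S$ bits. Since $S\ge CL^5$, the delay is at most $C+CL^2\psi/(\kappa_0^2n\rho)$. Under either \eqref{eq-A} or \eqref{eq-B}, the second term dominates. Under \eqref{eq-B} we also have $\kappa_0^2n\le r$, so Proposition~\ref{prop-ub}(ii) applies. This proves both upper bounds.

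For the lower bounds, use Theorem~\ref{thm-lb}(i) or (ii) when $S\le n^2$, and Theorem~\ref{thm-lb}(iii) otherwise. Every integer $m$ allowed there is at most $H/2$. A detector with delay at most $m$ would have error probabilities summing to at most $2\alpha\le1/2$ at $\Delta=m$, which is impossible.
\end{proof}

\end{document}
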